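# The index and Sylvester's rank identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jørgensen and Shah proved that the index with respect to a contravariantly finite rigid subcategory of a triangulated category is additive on triangles up to an error term. We give a one-page proof. One application of the octahedral axiom shows that the error term satisfies the equality case of Sylvester's rank inequality, and the theorem follows formally from that identity. Neither rigidity nor idempotent completeness is needed. The same octahedron gives a short proof of their second theorem, the index isomorphism for $n$-cluster tilting subcategories.

## 1. Introduction

### The theorems

Let $\mathcal C$ be a skeletally small triangulated category with suspension $\Sigma$. Let $\mathcal X\subseteq\mathcal C$ be a full, contravariantly finite subcategory closed under finite direct sums. Write $\operatorname{mod}\mathcal X$ for the category of finitely presented additive functors $\mathcal X^{\mathrm{op}}\to\mathrm{Ab}$, and put
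$$H\colon\mathcal C\to\operatorname{mod}\mathcal X,\qquad HC=\mathcal C(-,C)|_{\mathcal X}.$$
The category $\operatorname{mod}\mathcal X$ is abelian and $H$ is cohomological (see §2).

Call a triangle $A\to B\to C\xrightarrow{\gamma}\Sigma A$ *admissible* if $H\gamma=0$, or equivalently if $HB\to HC$ is an epimorphism. Let $K_{\mathcal X}$ be the abelian group generated by the isomorphism classes $[C]$ of objects of $\mathcal C$, with a relation $[B]=[A]+[C]$ for each admissible triangle. Split triangles are admissible, so this is the group $K_0(\mathcal C,\mathbb E_{\mathcal X},\mathfrak s_{\mathcal X})$ of [JS]. The *index* of $C$ with respect to $\mathcal X$ is $\operatorname{ind}_{\mathcal X}(C)=[C]\in K_{\mathcal X}$.

**Theorem A.** *There is a unique homomorphism $\theta\colon K_0(\operatorname{mod}\mathcal X)\to K_{\mathcal X}$ such that*
$$[A]-[B]+[C]=\theta\big([\operatorname{Im}H\gamma]\big)$$
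*for every triangle $A\to B\to C\xrightarrow{\gamma}\Sigma A$. It satisfies $\theta([HC])=[C]+[\Sigma^{-1}C]$.*

This is the main theorem of [JS]. There it is also assumed that $\mathcal C$ is idempotent complete and that $\mathcal X$ is rigid and closed under summands. We prove the other headline result of [JS] as well. In it, $K_0^{\mathrm{sp}}$ denotes the split Grothendieck group.

**Theorem B.** *If $\mathcal T\subseteq\mathcal C$ is $n$-cluster tilting, $n\ge2$, then the triangulated index of [J] induces an isomorphism $K_{\mathcal T}\to K_0^{\mathrm{sp}}(\mathcal T)$.*

### Previous work

Additivity up to an error term is due to Palu [P, Prop. 2.2] in the cluster tilting case and to Jørgensen [J, Thm. 4.4] in the $n$-cluster tilting case. I know of three proofs in at least the generality of [JS].

1. **Jørgensen and Shah** [JS, §3] use Beligiannis's description [B] of $\operatorname{mod}\mathcal X$ by a calculus of fractions. They lift morphisms, short exact sequences and image factorisations from $\operatorname{mod}\mathcal X$ to $\mathcal C$. They then prove the formula for $C\in\operatorname{add}(\mathcal X*\Sigma\mathcal X)$ and reduce the general case to that one.

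2. **Ogawa and Shah** [OS, §5.2] recover the theorem from the localisation theory of extriangulated categories.

3. **Fedele, Jørgensen and Shah** [FJS1, Thm. F] remove rigidity. Building on Conde, Gorsky, Marks and Zvonareva [CGMZ], they first construct a homomorphism $K_0(\operatorname{mod}\mathcal C)\to K_0^{\mathrm{sp}}(\mathcal C)$, which is the case $\mathcal X=\mathcal C$ [FJS1, Thm. G]. They pass to general $\mathcal X$ through an exact sequence
$$K_0(\mathcal S)\to K_0(\operatorname{mod}\mathcal C)\to K_0(\operatorname{mod}\mathcal X)\to0,$$
where $\mathcal S$ is the kernel of restriction to $\mathcal X$. The same strategy is used for $d$-exact categories in [FJS2].

Theorem B is due to Padrol, Palu, Pilaud and Plamondon [PPPP, Prop. 4.11] for $n=2$. The proof for all $n$ in [JS] assumes that $\mathcal C$ is Hom-finite and idempotent complete, and it quotes the key additivity statement from [J]. Ogawa and Shah [OS] deduce a more general version from an extriangulated resolution theorem.

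### What is new

The contribution is the proof of Theorem A. Its statement goes beyond [FJS1] only in dropping idempotent completeness and closure under summands.

For linear maps $U\xrightarrow fV\xrightarrow gW$ of finite-dimensional vector spaces, the equality case of Sylvester's inequality reads
$$\operatorname{rk}f+\operatorname{rk}g=\operatorname{rk}gf+\operatorname{rk}1_V\qquad\text{if }\operatorname{Ker}g\subseteq\operatorname{Im}f.$$
We show that $r(\gamma)=[A]-[B]+[C]$ satisfies the same identity whenever the inclusion holds *after applying $H$*. This one identity shows both that $\theta$ is well defined and that it is additive.

Unlike the first two proofs, ours uses no localisation and no extriangulated theory. Unlike the third, it has a single stage and involves neither $\operatorname{mod}\mathcal C$ nor an exact sequence of Grothendieck groups. It also needs no horseshoe lemma, no Schanuel lemma, and no lifting of short exact sequences to triangles. Beyond the facts needed to state the theorem, it uses the Yoneda lemma and one octahedron.

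Two ideas are borrowed. Up to a shift, $r$ is the numerator in Chuang and Lazarev's formula for the rank of a morphism [CL, §2]. Identity (4) below extends their rank–nullity condition from consecutive maps in a triangle to all pairs that $H$ makes exact. The idea of defining a function on modules by writing them as images appears in [CGMZ] and [FJS1].

## 2. Notation and standard facts

For each morphism $f\colon U\to V$ of $\mathcal C$, choose a triangle
$$F_f\xrightarrow{k_f}U\xrightarrow{f}V\xrightarrow{c_f}\Sigma F_f .$$
The *fibre* $F_f$ is unique up to isomorphism. The long exact Hom sequence gives
$$\operatorname{Im}Hk_f=\operatorname{Ker}Hf,\qquad \operatorname{Ker}Hc_f=\operatorname{Im}Hf,\qquad \operatorname{Im}Hc_f\cong\operatorname{Coker}Hf.\tag{1}$$

We recall why the statement of Theorem A makes sense. An *approximation* of $V$ is a morphism $x\colon X\to V$ with $X\in\mathcal X$ and $Hx$ epic. Contravariant finiteness means that every object has one. Approximating $F_f$ gives an exact sequence $HX\to HU\to HV$. Taking $f$ to be an approximation shows that $HV$ is finitely presented. Taking $f$ in $\mathcal X$ shows that $\mathcal X$ has weak kernels. Finitely presented functors on an additive category with weak kernels form an abelian category, with kernels and cokernels computed objectwise [F].

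We use two consequences of the Yoneda lemma.

**(a)** *Every subobject $M$ of $HV$ in $\operatorname{mod}\mathcal X$ equals $\operatorname{Im}Hf$ for some morphism $f$ with target $V$.*

Indeed, choose an epimorphism $HX\to M$ with $X\in\mathcal X$. The composite $HX\to HV$ is $Hf$ for some $f\colon X\to V$.

**(b)** *Every $M\in\operatorname{mod}\mathcal X$ is isomorphic to $\operatorname{Im}Hg$ for some morphism $g$ of $\mathcal C$.*

Indeed, $M\cong\operatorname{Coker}Hf$ for some morphism $f$ of $\mathcal X$, and by (1) we may take $g=c_f$.

## 3. Proof of Theorem A

**Lemma.** *Let $U\xrightarrow fV\xrightarrow gW$ satisfy $\operatorname{Ker}Hg\subseteq\operatorname{Im}Hf$. Then there is an admissible triangle $F_f\to F_{gf}\to F_g\to\Sigma F_f$.*

*Proof.* The octahedral axiom gives a triangle on these objects whose last morphism is, up to sign, the composite $F_g\xrightarrow{k_g}V\xrightarrow{c_f}\Sigma F_f$. By (1),
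$$\operatorname{Im}Hk_g=\operatorname{Ker}Hg\subseteq\operatorname{Im}Hf=\operatorname{Ker}Hc_f,$$
so $H(c_fk_g)=0$. ∎

**Step 1: Sylvester's identity.** For $f\colon U\to V$, define
$$r(f)=[\Sigma^{-1}V]-[F_f]+[U]\in K_{\mathcal X}.$$
For a triangle $A\to B\to C\xrightarrow\gamma\Sigma A$ we have $F_\gamma\cong B$, so
$$r(\gamma)=[A]-[B]+[C].\tag{2}$$
Also $r(1_V)=[\Sigma^{-1}V]+[V]$. If $Hf=0$, then the triangle $\Sigma^{-1}V\to F_f\to U\xrightarrow fV$ is admissible, so $r(f)=0$.

In the situation of the Lemma, $[F_{gf}]=[F_f]+[F_g]$. Substituting this into the definition of $r$ gives
$$r(f)+r(g)=r(gf)+r(1_V)\qquad\text{if }\operatorname{Ker}Hg\subseteq\operatorname{Im}Hf.\tag{3}$$
If the inclusion is an equality, then $H(gf)=0$, so
$$r(f)+r(g)=r(1_V)\qquad\text{if }\operatorname{Ker}Hg=\operatorname{Im}Hf.\tag{4}$$

**Step 2: $r(f)$ depends only on the isomorphism class of $\operatorname{Im}Hf$.** Two cases follow at once from (1) and (4).

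- If $f,f'$ have the same target $V$ and $\operatorname{Im}Hf=\operatorname{Im}Hf'$, then $r(f)=r(1_V)-r(c_f)=r(f')$.
- If $g,g'$ have the same source $V$ and $\operatorname{Ker}Hg=\operatorname{Ker}Hg'$, then $r(g)=r(1_V)-r(k_g)=r(g')$.

Now let $f,f'$ have arbitrary targets $V,V'$, and let $\varphi\colon\operatorname{Im}Hf\to\operatorname{Im}Hf'$ be an isomorphism. The graph of $\varphi$ is a subobject of $HV\oplus HV'=H(V\oplus V')$. By (a), it is the image of $H\binom{a}{a'}$ for some $\binom{a}{a'}\colon Y\to V\oplus V'$. The two projections map the graph isomorphically onto $\operatorname{Im}Hf$ and $\operatorname{Im}Hf'$. Therefore
$$\operatorname{Im}Hf=\operatorname{Im}Ha,\qquad\operatorname{Ker}Ha=\operatorname{Ker}Ha',\qquad\operatorname{Im}Ha'=\operatorname{Im}Hf',$$
and the two cases give $r(f)=r(a)=r(a')=r(f')$.

By (b), we can now define $\theta(M)$ for every $M\in\operatorname{mod}\mathcal X$ by
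$$\theta(M)=r(g)\qquad\text{for any } g \text{ with } M\cong\operatorname{Im}Hg.$$

**Step 3: $\theta$ is additive.** Let $L\subseteq M$ in $\operatorname{mod}\mathcal X$. By (b), we may assume that $M=\operatorname{Im}Hg$ for some $g\colon V\to W$. By (a), the preimage of $L$ in $HV$ is $\operatorname{Im}Hf$ for some $f\colon U\to V$. Then
$$\operatorname{Ker}Hg\subseteq\operatorname{Im}Hf,\qquad L=\operatorname{Im}H(gf),\qquad M/L\cong\operatorname{Coker}Hf\cong\operatorname{Im}Hc_f.$$
Applying (3) to $(f,g)$ and then (4) to $(f,c_f)$ gives
$$\theta(M)-\theta(L)=r(g)-r(gf)=r(1_V)-r(f)=r(c_f)=\theta(M/L).$$

Hence $\theta$ induces a homomorphism $K_0(\operatorname{mod}\mathcal X)\to K_{\mathcal X}$. Equation (2) is the required formula, and $\theta([HC])=r(1_C)=[C]+[\Sigma^{-1}C]$. Uniqueness follows from (b), since every morphism is, up to isomorphism, the last morphism of a triangle. ∎

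**Remark.** This section uses $\mathcal X$ only through (1), (a) and (b). So Theorem A holds, with the same proof, for any cohomological functor $H$ from $\mathcal C$ to a skeletally small abelian category that satisfies (a) and (b).

## 4. Proof of Theorem B

Take $\mathcal X=\mathcal T$. From the definition of $n$-cluster tilting we need only that $\mathcal T$ is contravariantly finite and that
$$\mathcal T=\{D\in\mathcal C\mid H\Sigma^iD=0\text{ for }1\le i\le n-1\}.$$
Write $\langle T\rangle$ for the class of $T$ in $K_0^{\mathrm{sp}}(\mathcal T)$.

A *resolution of length $m$* of $C$ is a sequence of admissible triangles
$$C_{i+1}\to T_i\to C_i\to\Sigma C_{i+1}\qquad(0\le i<m)$$
with $C_0=C$, all $T_i\in\mathcal T$, and $T_m:=C_m\in\mathcal T$. Its *value* is $\sum_{i=0}^m(-1)^i\langle T_i\rangle$. In the setting of [J] and [JS], the triangulated index of $C$ is by definition the value of the resolution of length $n-1$ built from minimal approximations.

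Steps 1 and 2 are the classical dimension-shifting and Schanuel arguments, included so that nothing is quoted from [J]. Step 3 uses the Lemma to perform the familiar rotation of an exact sequence by syzygies.

**Step 1: resolutions exist.** Let $d(D)$ be the largest $j\in\{0,\dots,n-1\}$ such that $H\Sigma^iD=0$ for $1\le i\le j$. Thus $d(D)=n-1$ exactly when $D\in\mathcal T$. We claim that every approximation $t\colon T\to D$ satisfies
$$d(F_t)\ge\min\{d(D)+1,\;n-1\}.\tag{5}$$
For $1\le i\le n-1$ there is an exact sequence
$$H\Sigma^{i-1}D\to H\Sigma^iF_t\to H\Sigma^iT=0.$$
Its first map is zero for $i=1$, because $Ht$ is epic. Its first term is zero for $2\le i\le d(D)+1$. This proves (5). Consequently, $n-1$ successive approximations give a resolution of any object.

**Step 2: all resolutions of $C$ have the same value.** Take two resolutions, with values $\chi$ and $\chi'$. Appending the triangle $0\to C_m\xrightarrow{1}C_m\to0$ does not change the value, so we may assume that both have the same length $m$. We use induction on $m$, the case $m=0$ being clear.

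Let $t\colon T_0\to C$ and $t'\colon T_0'\to C$ be the two initial approximations. Since $t'$ factors through $t$, the morphism $(t\;\;t')\colon T_0\oplus T_0'\to C$ differs from $(t\;\;0)$ by an automorphism of its source. Its fibre is therefore isomorphic to $C_1\oplus T_0'$. By symmetry, it is also isomorphic to $C_1'\oplus T_0$.

Delete the first triangle of each resolution, and add the trivial resolution of $T_0'$ or $T_0$ respectively. This gives two resolutions of length $m-1$ of that fibre. By induction,
$$\langle T_0\rangle-\chi+\langle T_0'\rangle=\langle T_0'\rangle-\chi'+\langle T_0\rangle,$$
so $\chi=\chi'$.

Call the common value $I(C)$. It is invariant under isomorphism and additive on direct sums, and $I(T)=\langle T\rangle$ for $T\in\mathcal T$. For any approximation $t\colon T\to D$, prefixing its triangle to a resolution of $F_t$ gives
$$I(F_t)=\langle T\rangle-I(D).\tag{6}$$

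**Step 3: $I$ is additive on admissible triangles.** Suppose not. Among the admissible triangles $A\to B\xrightarrow gC\xrightarrow\gamma\Sigma A$ with $I(A)-I(B)+I(C)\neq0$, choose one that maximises the bounded integer $d(A)+d(B)+d(C)$.

If $C\in\mathcal T$, then $H\gamma=0$ forces $\gamma=0$, so $B\cong A\oplus C$, which is impossible. Hence $d(C)<n-1$.

Choose an approximation $t\colon T\to B$. Since $Hg$ is epic, $gt$ is an approximation of $C$. Since $Ht$ is epic and $F_g\cong A$, the Lemma gives an admissible triangle
$$F_t\to F_{gt}\to A\to\Sigma F_t.$$
By (6),
$$I(F_t)-I(F_{gt})+I(A)=I(A)-I(B)+I(C)\ne0.$$
By (5), $d(F_t)\ge d(B)$ and $d(F_{gt})>d(C)$. This contradicts maximality.

**Conclusion.** By Step 3, $I$ induces a homomorphism $\Phi\colon K_{\mathcal T}\to K_0^{\mathrm{sp}}(\mathcal T)$. Define $\Psi\colon K_0^{\mathrm{sp}}(\mathcal T)\to K_{\mathcal T}$ by $\Psi\langle T\rangle=[T]$. Then $\Phi\Psi$ is the identity. For any resolution of $C$, the relations $[T_i]=[C_{i+1}]+[C_i]$ telescope to give
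$$\Psi\Phi[C]=\sum_{i=0}^m(-1)^i[T_i]=[C].$$
So $\Phi$ is an isomorphism. ∎
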